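\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Exc}{Exc}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tch}{t_{\mathrm{cochordal}}}
\newcommand{\tcg}{t_{\mathrm{cograph}}}
\newcommand{\tsp}{t_{\mathrm{split}}}

\title[Obstructions to list coloring]{Obstructions to List Coloring in\\ Cochordal Graphs and Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An obstruction to list coloring is a graph with lists that cannot be colored, but can be colored once any one vertex is deleted. Jansen and Kratsch showed that the size of the largest obstruction in a graph class controls the degree of polynomial kernels for $q$-coloring graphs close to that class. For cochordal graphs and $q$ colors this size was known to lie between $4^{q-o(q)}$ and $(q+1)!$, and Haviv recently raised the problem of narrowing the gap. We show that it is $((1+o(1))q/(e\ln q))^q$, which is the Bell number up to a subexponential factor. For cographs, where the known upper bound was $2^{q^2}$, we show that it is exactly $\lfloor (e-1)q!\rfloor$ for all $q\ge2$.
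\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $[q]=\{1,2,\ldots,q\}$ be a set of colors. An \emph{instance} $(G,L)$ consists of a finite graph $G$ and a list $L(v)\subseteq[q]$ for each vertex $v$. A \emph{coloring} gives each vertex a color from its list, with different colors on adjacent vertices. An instance is an \emph{obstruction} if it has no coloring, while deleting any one vertex leaves an instance that has one. Obstructions are also called irreducible no-instances. The graph of an obstruction is always connected.

\begin{example}
The complete graph $K_{q+1}$ with all lists equal to $[q]$ is an obstruction. So is the star whose center has list $[q]$ and whose leaves have lists $\{1\},\ldots,\{q\}$. When $q=2$, every odd cycle with all lists equal to $\{1,2\}$ is an obstruction.
\end{example}

As the odd cycles show, the number of colors does not bound the size of an obstruction in general. It does so in several familiar classes of graphs. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. It is \emph{cochordal} if its complement has no induced cycle of length four or more; every split graph is cochordal. It is a \emph{cograph} if it can be built from single vertices by disjoint unions and joins, where a \emph{join} adds all edges between two disjoint graphs. Each of these classes is closed under taking induced subgraphs.

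\begin{defn}
For a class of graphs $\G$, let $t_\G(q)$ be the largest number of vertices in an obstruction $(G,L)$ with $G\in\G$ and lists in $[q]$.
\end{defn}

Jansen and Kratsch \cite{JK} proved that
\[
\tsp(q)\le 4^q+q,\qquad \tch(q)\le (q+1)!,\qquad \tcg(q)\le 2^{q^2}.
\]
Their motivation was a problem introduced by Cai \cite{Cai}, known as $q$-coloring on $\G+k\mathrm{v}$ graphs. The input is a graph $H$ with a set $M$ of vertices such that $H-M\in\G$, and the task is to decide whether $H$ is $q$-colorable. A \emph{kernel} is a polynomial-time algorithm that replaces the input by an equivalent one whose size, in bits, is bounded in terms of $|M|$ alone. Obstructions govern kernels from both sides.

\begin{thm}[Jansen and Kratsch {\cite[Theorems 1 and 4]{JK}}]\label{thm:JK}
Let $\G$ be closed under induced subgraphs and disjoint unions, suppose that $t_\G$ takes finite values, and fix $q\ge3$.
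\begin{enumerate}
\item The problem of $q$-coloring on $\G+k\mathrm{v}$ graphs has a kernel with $O(|M|^{q\,t_\G(q)})$ vertices.
\item If $t_\G(q-2)\ge3$, then for every $\varepsilon>0$ it has no kernel of size $O(|M|^{t_\G(q-2)-\varepsilon})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{enumerate}
\end{thm}

Jansen and Kratsch also constructed split obstructions with $2^{q-o(q)}$ vertices. Haviv \cite{Haviv} recently improved this to $4^{q-o(q)}$, which settles the exponential growth rate for split graphs. His construction also gave the best lower bound for cochordal graphs, and he singled out the large gap that remains for this class as an open problem. In particular, it was not known whether $\tch(q)$ grows faster than exponentially. We consider two questions.

\begin{question}\label{q:cochordal}
How fast does $\tch(q)$ grow?
\end{question}

\begin{question}\label{q:cograph}
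How fast does $\tcg(q)$ grow?
\end{question}

Section~\ref{sec:cochordal} answers Question~\ref{q:cochordal}. Each of the earlier bounds turns out to be off by a superexponential factor.

\begin{thm}[Cochordal obstructions]\label{thm:cochordal}
For every $q\ge1$,
\begin{equation}\label{eq:main}
\max_{1\le k\le q}k^{q-k}\ \le\ \tch(q)\ \le\ \sum_{k=0}^{q}4^k\binom{q+k}{k+1}\binom qk(k+2)^{q-k}.
\end{equation}
Consequently, as $q\to\infty$,
\[
\tch(q)=\left(\frac{(1+o(1))\,q}{e\ln q}\right)^{q}.
\]
\end{thm}

The Bell number $B_q$, which counts the set partitions of $[q]$, satisfies the same asymptotic formula \cite[Chapter 6]{deBruijn}. Thus $\tch(q)=B_q\,e^{o(q)}$.

Section~\ref{sec:cograph} gives an exact answer to Question~\ref{q:cograph}.

\begin{thm}[Cograph obstructions]\label{thm:cograph}
For every $q\ge2$,
\[
\tcg(q)=\sum_{i=1}^q\frac{q!}{i!}=\lfloor(e-1)\,q!\rfloor.
\]
\end{thm}

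To translate these results into statements about kernels, let $d_\G(q)$ be the infimum of all $d$ for which $q$-coloring on $\G+k\mathrm{v}$ graphs has a kernel of size $O(|M|^d)$. A graph on $N$ vertices can be written with $O(N^2)$ bits. So if $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, then Theorem~\ref{thm:JK} gives
\[
t_\G(q-2)\le d_\G(q)\le 2q\,t_\G(q)
\]
whenever $t_\G(q-2)\ge3$. Since obstructions are connected, closing a class under disjoint unions does not change $t_\G$. We obtain the following.

\begin{cor}[Degrees of kernels]
Assume that $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
\begin{enumerate}
\item If $\G$ is the class of graphs whose components are cochordal, then
\[
d_\G(q)=\left(\frac{(1+o(1))\,q}{e\ln q}\right)^{q}.
\]
\item If $\G$ is the class of cographs, then $(q-2)!\le d_\G(q)\le 4q\cdot q!$ for all $q\ge4$.
\end{enumerate}
\end{cor}

Two remarks relate the proofs to earlier work.

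\begin{rem}[Branching and forgetting]
The bound $(q+1)!$ of \cite{JK} comes from a search tree. One takes a simplicial vertex of the complement graph, branches on its color, and repeats, so that the vertices of an obstruction are indexed by sequences of distinct colors. Our upper bound runs the same greedy procedure, phrased in terms of subtrees of a tree. The new point is that the next vertex can be chosen after most of the sequence has been forgotten. What must be remembered is little more than a set partition.

For cographs, we follow \cite{JK} in working with the decomposition into unions and joins. The extremal example is modeled on a tree of color sequences, of the kind that Jaffke and Jansen \cite{JJ} use to bound obstructions of small treedepth.
\end{rem}

\begin{rem}[Split graphs]\label{rem:split}
Haviv's split obstructions come from \emph{setwise distinguishable} families of permutations. His bounds on the largest such family in $S_n$ differ by a factor $e^{O(\sqrt{n\ln n})}$, and closing this gap is the other problem raised at the end of \cite{Haviv}. Appendix~\ref{sec:setwise} reduces the gap to a factor $n^2$, without closing it completely.
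\end{rem}

\section{Cochordal obstructions}\label{sec:cochordal}

We first recast the coloring of a cochordal graph as the problem of placing colored points on a tree. Both bounds in \eqref{eq:main} are then proved in that language.

\subsection{Placing colors on a tree}

By a theorem of Gavril \cite{Gavril}, a graph $G$ is cochordal if and only if there are a tree $T$ and nonempty subtrees $T_v$, one for each vertex $v$, such that distinct vertices $u$ and $v$ are adjacent exactly when $T_u$ and $T_v$ are disjoint. We speak of \emph{vertices} of $G$ and \emph{nodes} of $T$.

Choose a root of $T$. The \emph{depth} of a node is its distance from the root. We write $x\preceq y$, and say that $x$ is \emph{under} $y$, if $y$ lies on the path from $x$ to the root; this includes the case $x=y$. Let $\tp(v)$ be the node of $T_v$ of least depth. Every node of $T_v$ is under $\tp(v)$, and since $T_v$ is connected,
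\begin{equation}\label{eq:path}
z\in T_v\ \text{ and }\ z\preceq y\preceq\tp(v)\quad\Longrightarrow\quad y\in T_v.
\end{equation}
If $T_u$ and $T_v$ share a node, then their tops are comparable, and \eqref{eq:path} shows that the deeper top belongs to both subtrees.

\begin{defn}
A \emph{placement} is a map $p$ from $[q]$ to the nodes of $T$. It \emph{serves} the vertex $v$ if $p(c)\in T_v$ for some $c\in L(v)$.
\end{defn}

\begin{lemma}[Colorings and placements]\label{lem:placement}
The instance induced by a set $U$ of vertices has a coloring if and only if some placement serves every vertex of $U$.
\end{lemma}

\begin{proof}
Given such a placement $p$, color each $v\in U$ with some $c\in L(v)$ for which $p(c)\in T_v$. Vertices of the same color then have intersecting subtrees, so they are not adjacent.

Conversely, in a coloring of $U$ the subtrees of the vertices of color $c$ intersect pairwise. The deepest of their tops therefore lies in all of them, and we take it as $p(c)$. Unused colors may be placed anywhere.
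\end{proof}

\subsection{A construction}

Fix $1\le k\le q$ and put $m=q-k$. Let $T$ consist of a center $o$ and $k$ paths attached to it, called \emph{legs}. Leg $i$ has nodes $(i,1),\ldots,(i,2^m)$, where $(i,d)$ is at distance $d$ from $o$. The last node $(i,2^m)$ is the \emph{foot} of the leg.

The $k$ largest colors play a special role, and we call $m+i$ the \emph{guard} of leg $i$. The plan is to make the position of each guard encode which of the other colors lie on its leg. For a set $A\subseteq[m]$ and a function $f\colon[m]\to[k]$, define
\[
w(A)=1+\sum_{c\in A}2^{c-1}\qquad\text{and}\qquad d_i(f)=w\big([m]\setminus f^{-1}(i)\big).
\]
Our instance has a vertex $x_{i,A}$ for each $i\in[k]$ and $A\subseteq[m]$, and a vertex $z_f$ for each $f\colon[m]\to[k]$. Their subtrees and lists are as follows.
\[
\begin{array}{c|l|l}
\text{vertex}&\text{subtree}&\text{list}\\ \hline
x_{i,A}&\{(i,d):d\ge w(A)\}&A\cup\{m+i\}\\[2pt]
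z_f&\{o\}\cup\{(i,d):i\in[k],\ d<d_i(f)\}&\{m+1,\ldots,m+k\}
\end{array}
\]
Two vertices are adjacent when their subtrees are disjoint, so the graph is cochordal.

\begin{example}
Let $k=2$ and $m=1$. Then $T$ is a path, whose nodes we call $-2,-1,0,1,2$. The guard of the left leg is $2$ and the guard of the right leg is $3$. There are six vertices.
\[
\begin{array}{c|cccccc}
\text{subtree}&\{-2\}&\{-2,-1\}&\{-1,0\}&\{0,1\}&\{1,2\}&\{2\}\\ \hline
\text{list}&\{1,2\}&\{2\}&\{2,3\}&\{2,3\}&\{3\}&\{1,3\}
\end{array}
\]
To serve the four outer vertices, each guard must stay on its own leg. The color $1$ can occupy only one foot, so the guard on the other side is forced to its foot. One of the two middle vertices is then not served.
\end{example}

\begin{prop}[Lower bound]\label{prop:lower}
For $1\le k\le q$, we have $\tch(q)\ge k^{q-k}$.
\end{prop}

\begin{proof}
We first show that the instance above has no coloring. Suppose that a placement $p$ serves every $x_{i,A}$. Choose $f\colon[m]\to[k]$ so that $f(c)=i$ whenever $p(c)$ is on leg $i$. For $A=[m]\setminus f^{-1}(i)$, no color of $A$ is on leg $i$, so $x_{i,A}$ is served by the guard $m+i$. Hence, for every $i$, this guard is on leg $i$ at distance at least $d_i(f)$ from $o$. It follows that $p$ does not serve $z_f$.

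Next we show that deleting any one vertex $z_f$ leaves a colorable instance. Place each $c\in[m]$ at the foot of leg $f(c)$, and place the guard $m+i$ at $(i,d_i(f))$. If $A$ meets $f^{-1}(i)$, then $x_{i,A}$ is served at the foot of leg $i$. Otherwise $A\subseteq[m]\setminus f^{-1}(i)$, so $w(A)\le d_i(f)$ and $x_{i,A}$ is served by its guard.

Now consider $z_g$ with $g\ne f$. The number $d_i(f)$ determines $f^{-1}(i)$, so the vectors $(d_i(f))_i$ and $(d_i(g))_i$ are different. Both have sum $k+(k-1)(2^m-1)$. Therefore $d_i(f)<d_i(g)$ for some $i$, and the guard of leg $i$ serves $z_g$.

Thus every set of vertices that cannot be colored contains all $k^m$ vertices $z_f$. A minimal such set induces the required obstruction.
\end{proof}

\subsection{Sketches}

For the upper bound, we index the vertices of an obstruction by the following objects. Their definition depends only on $q$.

\begin{defn}
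A \emph{sketch} is a plane rooted tree, whose nodes we call \emph{cells}, in which every cell carries a \emph{label} from $[q]$ and a possibly empty set of colors. The colors in these sets are said to be \emph{written} in the sketch. We require that
\begin{enumerate}
\item the labels are weakly increasing in preorder,
\item the sets of colors are pairwise disjoint, and
\item the \emph{weight}, defined as the number of cells plus the number of written colors, is at most $q+1$.
\end{enumerate}
\end{defn}

We write $\sigma=(j,X;\sigma_1,\ldots,\sigma_s)$ when the root cell of $\sigma$ has label $j$ and set $X$, and $\sigma_1,\ldots,\sigma_s$ are the branches at its children, from left to right. Here $s$ may be zero. Each branch of a sketch is again a sketch.

\begin{lemma}[Number of sketches]\label{lem:count}
The number of sketches is at most the sum in \eqref{eq:main}.
\end{lemma}

\begin{proof}
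Consider sketches with $k+1$ cells, where $0\le k\le q$. There are at most $4^k$ plane trees of this size, and $\binom{q+k}{k+1}$ weakly increasing sequences of labels. At least $k$ colors are not written, and we may choose $k$ such colors in $\binom qk$ ways. Each of the other $q-k$ colors is written in one of the $k+1$ cells or in none.
\end{proof}

Now fix a cochordal obstruction $(G,L)$ that contains no $K_{q+1}$, together with a rooted tree $T$ and subtrees $T_v$ representing it. Delete every node that has no top under it, both from $T$ and from the subtrees. What remains of each $T_v$ is a subtree with the same top. Two subtrees that intersected before still share the deeper of their tops, so the graph is unchanged.

After this pruning, every leaf $x$ of $T$ (that is, every node without children) satisfies $T_v=\{x\}$ for some vertex $v$. Vertices belonging to different leaves are adjacent, so $T$ has at most $q$ leaves. Draw $T$ in the plane and number the leaves $1,2,\ldots$ from left to right. The leaves under any node then form an interval, and incomparable nodes have disjoint intervals. Let $\lambda(x)$ be the smallest number of a leaf under $x$. Note that nodes with the same value of $\lambda$ are comparable.

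\begin{defn}\label{def:vertex}
We assign a vertex $v(\sigma)$ to some sketches $\sigma$, by recursion. Let $\sigma=(j,X;\sigma_1,\ldots,\sigma_s)$, suppose that every $v(\sigma_i)$ is defined, and put $y_i=\tp(v(\sigma_i))$. A vertex $u$ is a \emph{candidate} for $\sigma$ if
\begin{enumerate}
\item[(i)] $\lambda(\tp(u))=j$,
\item[(ii)] $L(u)\cap X=\emptyset$, and
\item[(iii)] $y_i\preceq\tp(u)$ and $y_i\notin T_u$ for every $i$.
\end{enumerate}
If there is a candidate, let $v(\sigma)$ be one whose top is deepest, with ties broken by a fixed order on the vertices. In all other cases $v(\sigma)$ is undefined.
\end{defn}

By \eqref{eq:path}, condition (iii) implies that $T_u$ contains no node under any $y_i$.

\begin{prop}[Every vertex has a sketch]\label{prop:sketch}
Every vertex of $G$ equals $v(\sigma)$ for some sketch $\sigma$.
\end{prop}

\begin{proof}
Suppose not. Since $(G,L)$ is an obstruction, Lemma~\ref{lem:placement} gives a placement $p$ that serves every vertex of the form $v(\sigma)$. We will move colors toward the root, one at a time, and show that there is always a further color to move.

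At each stage we have a set $C\subseteq[q]$, and for each $c\in C$ a node $a(c)$ and a sketch $\sigma_c$. For a node $x$, put $C(x)=\{c\in C:a(c)\preceq x\}$. Call a vertex $u$ \emph{open} if no $c\in C\cap L(u)$ has $a(c)\in T_u$. We maintain the following for every $c\in C$.
\begin{enumerate}
\item[(a)] We have $p(c)\preceq a(c)$.
\item[(b)] No open vertex has a top deeper than $a(c)$.
\item[(c)] The vertex $v(\sigma_c)$ is defined, and its top is $a(c)$.
\item[(d)] Every label of $\sigma_c$ is the number of a leaf under $a(c)$, every color written in $\sigma_c$ belongs to $C(a(c))$, and the weight of $\sigma_c$ is at most $|C(a(c))|$.
\end{enumerate}
We start with $C=\emptyset$. It suffices to show that $C$ can always be enlarged, since this contradicts $C\subseteq[q]$.

There is an open vertex, because otherwise any extension of $a$ to a placement would serve all of $G$. Choose an open vertex $w$ whose top $x$ is as deep as possible. Let
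\[
X=\{c\in C:a(c)\in T_w\},
\]
and let $y_1,\ldots,y_s$ be the $\preceq$-maximal elements of
\[
\{a(c):c\in C(x)\setminus X\},
\]
listed from left to right. These nodes are pairwise incomparable. They lie under $x$ and outside $T_w$, so by \eqref{eq:path} no node of $T_w$ is under any of them. Hence
\begin{equation}\label{eq:partition}
C(x)=X\sqcup C(y_1)\sqcup\cdots\sqcup C(y_s).
\end{equation}
For each $i$ choose $c_i\in C$ with $a(c_i)=y_i$, and form
\[
\sigma=(\lambda(x),X;\sigma_{c_1},\ldots,\sigma_{c_s}).
\]

We check that $\sigma$ is a sketch. By (d), the labels of $\sigma_{c_i}$ lie in the interval of leaves under $y_i$. These intervals occur in increasing order and contain no number below $\lambda(x)$, so the labels of $\sigma$ are weakly increasing in preorder. By (d) and \eqref{eq:partition}, the sets of colors in $\sigma$ are pairwise disjoint subsets of $C(x)$, and the weight of $\sigma$ is at most
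\begin{equation}\label{eq:weight}
1+|X|+\sum_{i=1}^s|C(y_i)|=1+|C(x)|\le q+1.
\end{equation}

By (c), the nodes $y_i$ are the ones that Definition~\ref{def:vertex} attaches to $\sigma$. Since $w$ is open, $L(w)\cap X=\emptyset$, and so $w$ is a candidate for $\sigma$. Thus $u=v(\sigma)$ is defined. Its top is at least as deep as $x$ and has the same value of $\lambda$, so $\tp(u)\preceq x$.

We claim that $u$ is open. Suppose that $c\in C\cap L(u)$ and $a(c)\in T_u$. Then $c\in C(x)$. But $c\notin X$ by condition (ii), and $c\notin C(y_i)$ for every $i$ by condition (iii) and \eqref{eq:path}. This contradicts \eqref{eq:partition} and proves the claim. The choice of $w$ now forces $\tp(u)=x$.

Because $u=v(\sigma)$, the placement $p$ serves $u$. Choose $c\in L(u)$ with $p(c)\in T_u$. Suppose that $c\in C$. By (a), the node $p(c)$ is under both $a(c)$ and $x$, and (b) then gives $p(c)\preceq a(c)\preceq x$. By \eqref{eq:path} we have $a(c)\in T_u$, which is impossible because $u$ is open. Hence $c\notin C$.

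Add $c$ to $C$, with $a(c)=x$ and $\sigma_c=\sigma$. The set of open vertices can only shrink and the sets $C(y)$ can only grow, so (a)--(d) still hold for the old colors. For the new color, (a) holds because $p(c)\in T_u$, (b) holds by the choice of $w$, and (c) holds because $\tp(u)=x$. Finally, (d) follows from the construction of $\sigma$ and from \eqref{eq:weight}, since $C(x)$ has gained the element $c$.
\end{proof}

\subsection{Comparing the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cochordal}]
The lower bound in \eqref{eq:main} is Proposition~\ref{prop:lower}. An obstruction that contains $K_{q+1}$ has exactly $q+1$ vertices, which is at most the term $q2^q$ with $k=0$ in the sum. For all other cochordal obstructions, the upper bound follows from Proposition~\ref{prop:sketch} and Lemma~\ref{lem:count}.

Put $\ell=\ln q$. We must show that both sides of \eqref{eq:main} have logarithm $q(\ell-\ln\ell-1)+o(q)$. Taking $k=\lfloor q/\ell\rfloor$ in the lower bound gives
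\[
(q-k)\ln k=q(\ell-\ln\ell-1)+o(q).
\]
It remains to bound each of the $q+1$ terms of the sum from above. Write the $k$th term as $F_k\,(k+2)^{q-k}$.

Suppose that $k>q/\sqrt\ell$. We always have $F_k\le4^q\cdot4^q\cdot2^q$, so the logarithm of the term is at most
\[
q\ln32+q\big(1-1/\sqrt\ell\,\big)\ln(q+2)=q\big(\ell-\sqrt\ell+O(1)\big).
\]
For large $q$ this is less than $q(\ell-\ln\ell-1)$.

Suppose instead that $k\le q/\sqrt\ell$. The inequality $\binom nr\le(en/r)^r$ shows that $F_k=e^{o(q)}$, uniformly in this range. Write $k+2=\beta q/\ell$. If $\beta\le1/e$, then
\[
(q-k)\ln(k+2)\le q\ln(k+2)\le q(\ell-\ln\ell-1).
\]
If $\beta>1/e$, then $k\ln(k+2)\ge k\ell-k(\ln\ell+1)=\beta q-o(q)$. In this case
\[
(q-k)\ln(k+2)\le q(\ell-\ln\ell+\ln\beta-\beta)+o(q),
\]
and the inequality $\ln\beta-\beta\le-1$ completes the proof.
\end{proof}

\section{A recurrence and an exact formula for cographs}\label{sec:cograph}

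In this section we write $t(q)$ for $\tcg(q)$. With no colors, the only obstruction is a single vertex. With one color, an obstruction is a vertex with an empty list or a single edge. Thus $t(0)=1$ and $t(1)=2$. Put
\[
a_q=\sum_{i=1}^q\frac{q!}{i!},\qquad\text{so that}\qquad a_q=q\,a_{q-1}+1.
\]
The values for $q=2,3,4,5,6$ are $3,10,41,206,1237$. Since $0<\sum_{i>q}q!/i!<1$ for $q\ge1$, we have $a_q=\lfloor(e-1)q!\rfloor$.

\subsection{Sequences of distinct colors}

\begin{prop}[Lower bound]\label{prop:coglower}
For $q\ge2$, we have $t(q)\ge a_q$.
\end{prop}

\begin{proof}
Take as vertices all sequences of distinct colors of length $0,1,\ldots,q-1$. There are $a_q$ of them. Two sequences are adjacent when one is a proper prefix of the other. This graph is a cograph, since each sequence is joined to the disjoint union of the graphs on the extensions of its one-letter continuations. Give each sequence of length $q-1$ the set of its own entries as its list, and give every shorter sequence the list $[q]$.

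Suppose there is a coloring. Starting from the empty sequence, repeatedly append the color of the current sequence. The sequences visited are pairwise adjacent, so the appended colors are distinct. We reach a sequence of length $q-1$ whose entire list is used on its proper prefixes, a contradiction.

Now let $s=(c_1,\ldots,c_{q-1})$ be any sequence of length $q-1$. We color every vertex except $s$. For $0\le j\le q-2$, give the prefix of $s$ of length $j$ the color $c_{j+1}$. Every vertex that is not a prefix of $s$ extends a unique sequence of the form
\[
r=(c_1,\ldots,c_{i-1},c),\qquad 1\le i\le q-1,\quad c\notin\{c_1,\ldots,c_i\}.
\]
The extensions of $r$, including $r$ itself, fall into $q-i$ independent sets according to their length. Their only other neighbors are the proper prefixes of $r$, which have colors $c_1,\ldots,c_i$. Assign the remaining $q-i$ colors bijectively to these independent sets, using $c$ for the sequences of length $q-1$. This is a coloring of all vertices except $s$.

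If instead we delete the prefix of $s$ of length $j\le q-2$, we use the same coloring and give $s$ the color $c_{j+1}$. Every vertex is a prefix of some such $s$, so the instance is an obstruction.
\end{proof}

\subsection{Two antichains}

Let $(G,L)$ be an obstruction with at least two vertices, where $G$ is a cograph. Being connected, $G$ is the join of two nonempty cographs $G_1$ and $G_2$. Each of them has a coloring.

Let $\E$ be the family of inclusion-minimal sets of colors with which $G_1$ can be colored. Let $\D$ be the family of inclusion-minimal subsets of $[q]$ that meet every member of $\E$. Both families are nonempty antichains of nonempty sets, and every member of one meets every member of the other.

For $D\in\D$, the graph $G_1$ has no coloring that avoids $D$. A \emph{witness} for $D$ is any set of vertices of $G_1$ with no such coloring. For $E\in\E$, the graph $G_2$ has no coloring that avoids $E$, since $G$ has no coloring. A \emph{witness} for $E$ is any set of vertices of $G_2$ with no such coloring.

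\begin{lemma}[Witnesses cover the graph]\label{lem:witness}
If one witness is chosen for each $D\in\D$ and each $E\in\E$, then their union is $V(G)$. In particular,
\begin{equation}\label{eq:join}
|V(G)|\le\sum_{D\in\D}t(q-|D|)+\sum_{E\in\E}t(q-|E|).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the union $W$ has a coloring, and let $A$ be the set of colors used on $W\cap V(G_1)$. No color of $A$ is used on $W\cap V(G_2)$. If $A$ contains some $E\in\E$, then the witness for $E$ has been colored avoiding $E$. Otherwise $[q]\setminus A$ meets every member of $\E$, so it contains some $D\in\D$, and the witness for $D$ has been colored avoiding $D$. Both outcomes are impossible. Hence $W$ has no coloring, and $W=V(G)$.

A minimal witness for a set $S$ becomes an obstruction with $q-|S|$ colors when $S$ is removed from the lists. This gives \eqref{eq:join}.
\end{proof}

To estimate these sums we use the LYM inequality \cite{Lubell}, which says that an antichain $\mathcal A$ of subsets of an $n$-element set satisfies $\sum_{A\in\mathcal A}\binom n{|A|}^{-1}\le1$. For any nonnegative function $\varphi$ it implies
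\begin{equation}\label{eq:lym}
\sum_{A\in\mathcal A}\varphi(|A|)\le\max_j\binom nj\varphi(j),
\end{equation}
where $j$ ranges over the sizes that occur in $\mathcal A$.

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
By Proposition~\ref{prop:coglower}, it suffices to show that $|V(G)|\le a_q$ for an obstruction as above. We use induction on $q$.

Let $q=2$. If $G$ contains a triangle, then $G$ is that triangle. Otherwise $G_1$ and $G_2$ have no edges, so minimal witnesses are single vertices. If one of $\D$ and $\E$ has two members, then it is $\{\{1\},\{2\}\}$ and the other is $\{\{1,2\}\}$. Hence $|V(G)|\le|\D|+|\E|\le3$.

Now let $q\ge3$, and assume that $t(j)=a_j$ for $2\le j<q$. We must show that
\[
|V(G)|\le q\,t(q-1)+1.
\]
The ratios $\gamma_j=t(j)/j!$ satisfy $\gamma_0=1$, $\gamma_1=2$, and $3/2=\gamma_2\le\cdots\le\gamma_{q-1}<2$. It follows that
\begin{equation}\label{eq:half}
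\binom qj t(q-j)=\frac{q!\,\gamma_{q-j}}{j!}\le\frac{q!\,\gamma_{q-1}}{2}=\frac q2\,t(q-1)\qquad(q\ge4,\ 2\le j\le q).
\end{equation}
Indeed, for $j=2$ this uses $\gamma_{q-2}\le\gamma_{q-1}$, and for $j\ge3$ it uses $\gamma_{q-j}/j!\le1/3$.

First suppose that neither antichain contains a singleton. If $q\ge4$, then \eqref{eq:lym} and \eqref{eq:half} bound each sum in \eqref{eq:join} by $q\,t(q-1)/2$, as required. If $q=3$, then each member of $\D$ leaves at most one color available. In that case an edge of $G_1$ is a witness for every member of $\D$ at once. If $G_1$ has no edge, then each of the at most three members of $\D$ has a one-vertex witness. Lemma~\ref{lem:witness} gives $|V(G_1)|\le3$ either way. The same holds for $G_2$, so $|V(G)|\le6<a_3$.

Now suppose that one antichain contains a singleton. The rest of the argument treats $\D$ and $\E$ symmetrically, so say that $\E$ has exactly $q-n$ singletons, where $0\le n\le q-1$. Let $R$ be the set of the other $n$ colors. The singletons contribute $(q-n)t(q-1)$ to \eqref{eq:join}. The remaining members of $\E$ are subsets of $R$ of size at least two. Their contribution $P$ is zero if $n\le1$, and otherwise
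\[
P\le\max_{2\le j\le n}\binom nj t(q-j).
\]
Every member of $\D$ contains $[q]\setminus R$, so the sets $D\cap R$ are distinct and form an antichain. The contribution $Q$ of $\D$ therefore satisfies
\[
Q\le\max_{0\le i\le n}\binom ni t(n-i)\le2\cdot n!.
\]
It remains to check that $P+Q\le n\,t(q-1)+1$.

If $n=0$, then $P+Q\le t(0)=1$. If $n=1$, then $P+Q\le2$. If $n=2$ and $q=3$, then $P+Q\le2+4<7$. In all other cases $q\ge4$ and $n\ge2$. Since $\binom nj\le\frac nq\binom qj$ for $j\ge1$, inequality \eqref{eq:half} gives $P\le n\,t(q-1)/2$. Also $t(q-1)\ge\frac32(q-1)!\ge4(q-2)!$, so
\[
Q\le2n\,(q-2)!\le n\,t(q-1)/2.
\]
This completes the induction.
\end{proof}

\section{Further questions}

The two sides of \eqref{eq:main} differ by a factor $e^{o(q)}$. Much of this comes from recording the shape and the labels of a sketch, whereas the construction in Section~\ref{sec:cochordal} uses only one very simple tree.

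\begin{question}
Is $\tch(q)$ at most a polynomial in $q$ times $\max_k k^{q-k}$?
\end{question}

The construction needs a node of degree about $q/\ln q$, so that one subtree can test the positions of all the guards. Requiring $T$ to be a path gives the complements of interval graphs.

\begin{question}
Do complements of interval graphs have obstructions with $B_q\,e^{-o(q)}$ vertices?
\end{question}

For split graphs, the best lower bound is Haviv's $4^q e^{-O(\sqrt{q\ln q})}$. Corollary~\ref{cor:split} below gives the upper bound $O(4^q/q^{3/2})$.

\begin{question}
Is $\tsp(q)$ within a polynomial factor of $4^q$?
\end{question}

\appendix
\section{Setwise distinguishable permutations}\label{sec:setwise}

Here we prove the bounds announced in Remark~\ref{rem:split}. They are independent of Sections~\ref{sec:cochordal} and~\ref{sec:cograph}.

Following Haviv \cite{Haviv}, call a family $\mathcal F\subseteq S_n$ \emph{setwise distinguishable} if each $\pi\in\mathcal F$ has a set $A_\pi\subseteq[n]$ such that $\rho(A_\pi)\ne\pi(A_\pi)$ for every other $\rho\in\mathcal F$. Let $m(n)$ be the largest size of such a family. Haviv proved that
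\[
4^n e^{-O(\sqrt{n\ln n})}\le m(n)\le4^n/\sqrt n.
\]
Write $\mathrm{Cat}_n=\binom{2n}{n}/(n+1)$ for the Catalan number.

\begin{thm}[Bounds on $m(n)$]\label{thm:setwise}
For every $n\ge1$,
\[
\mathrm{Cat}_n/n^2\le m(n)\le\mathrm{Cat}_n.
\]
In particular, $\log_2m(n)=2n-\Theta(\log n)$.
\end{thm}

\begin{proof}
For $A,B\subseteq[n]$, let $\chi_{A,B}$ be the indicator function on $S_n$ of the condition $\rho(A)=B$. If $\mathcal F$ is setwise distinguishable, then the functions $\chi_{A_\pi,\pi(A_\pi)}$, for $\pi\in\mathcal F$, restrict to the standard basis of functions on $\mathcal F$. Hence $|\mathcal F|$ is at most the dimension of the span of all the $\chi_{A,B}$.

These functions are the matrix entries of the complex representation of $S_n$ on subsets of $[n]$. The dimension of their span is therefore the sum of the squared dimensions of the distinct irreducible constituents. By Young's rule, the constituents are indexed by the partitions of $n$ with at most two rows. By the Robinson--Schensted correspondence, the sum then counts the $321$-avoiding permutations of $[n]$; see \cite{Sagan} for these facts. There are $\mathrm{Cat}_n$ such permutations, which proves the upper bound.

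For the lower bound, let $\Exc(\pi)=\{i:\pi(i)>i\}$, and put
\[
\Phi(\pi,A)=\sum_{i\in A}\big(2\pi(i)-2i-1\big).
\]
This number depends only on the pair $(A,\pi(A))$. Its $i$th term is positive for $i\in\Exc(\pi)$ and negative otherwise. So, for fixed $\pi$, it has a unique maximum at $A=\Exc(\pi)$. Call the maximum $\Phi(\pi)$; it is twice the depth statistic of Petersen and Tenner \cite{PT}, minus $|\Exc(\pi)|$. We have
\[
0\le\Phi(\pi)\le\sum_i|\pi(i)-i|\le n(n-1),
\]
so $\Phi$ takes at most $n^2$ values. Choose a family $\mathcal F$ of at least $\mathrm{Cat}_n/n^2$ permutations that avoid $321$ and share one value of $\Phi$.

Let $\pi,\rho\in\mathcal F$, put $A=\Exc(\pi)$, and suppose that $\rho(A)=\pi(A)$. Then
\[
\Phi(\rho,A)=\Phi(\pi,A)=\Phi(\pi)=\Phi(\rho),
\]
so $A=\Exc(\rho)$. It is well known that a $321$-avoiding permutation is increasing on its excedance set and on the complement of that set. Since $\rho$ and $\pi$ have the same excedance set, with the same image, they are equal. Thus $\mathcal F$ is setwise distinguishable, with $A_\pi=\Exc(\pi)$.
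\end{proof}

\begin{cor}[Split obstructions]\label{cor:split}
For every $q\ge1$, we have $\tsp(q)\le\mathrm{Cat}_q+q$.
\end{cor}

\begin{proof}
Let a split obstruction $(G,L)$ have clique $K$ and independent set $I$. If $|K|>q$, then $G=K_{q+1}$ and we are done. Otherwise identify $K$ with a subset of $[q]$. For $v\in I$, take a coloring of $G-v$ and extend its restriction to $K$ to a permutation $\pi_v$ of $[q]$.

Let $N(v)\subseteq K$ be the neighborhood of $v$. The chosen coloring of $G-v$ does not extend to $v$, so $\pi_v(N(v))\supseteq L(v)$. For every other $u\in I$, the coloring of $G-u$ does color $v$, so $\pi_u(N(v))\not\supseteq L(v)$. The permutations $\pi_v$ are therefore distinct and setwise distinguishable, and $|I|\le\mathrm{Cat}_q$ by Theorem~\ref{thm:setwise}.
\end{proof}

\end{document}
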